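\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\D}{\partial}
\newcommand{\tree}{\mathrm{tree}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
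\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Motivic graphs generate the mixed Tate motives of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agarwala and Patashnick used graphs to describe part of the algebra of $\bP^1$-linear cycles in the Bloch--Kriz complex, and conjectured that these cycles suffice to define all mixed Tate motives. We describe the whole algebra, over any field, by graphs with two colors of edges. We give a criterion for admissibility and a complete set of relations, which corrects the earlier presentation. Using a theorem of Kupers, Rudenko and Sierra, we then prove the conjecture for number fields: generically labeled trees already span the Bloch--Kriz Hopf algebra. Finally, we show that over an algebraically closed field, graphs define exactly the same motivic classes as trees.
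\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field, $\sA$ the differential graded algebra (DGA) of admissible cubical cycles over $k$, and $\sH_T=H^0(B(\sA))$ the Hopf algebra obtained from its bar construction. Bloch and Kriz \cite{BK} define mixed Tate motives to be graded comodules over $\sH_T$. For number fields, work of Spitzweck and Levine identifies this category with the one inside Voevodsky's motives \cite{LeH,Le}. The algebra $\sA$ is enormous, and one would like an explicit family of cycles that accounts for all of $\sH_T$.

Cycles for the classical polylogarithms appear in \cite{BK}. Gangl, Goncharov and Levin \cite{GGL}, and Furusho and Jafari \cite{FJ}, attach sums of trees to multiple logarithms with generic arguments. We write $\sH_\tree\subset\sH_T$ for the Hopf subalgebra that these define. Further cycles, for non-generic arguments, are due to Jafari \cite{Ja} and Soud\`eres \cite{So}. It is predicted in \cite[\S1.3]{GGL} that the cycles of all multiple polylogarithms, generic or not, span $\sH_T$.

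Agarwala and Patashnick \cite{AP} introduce the algebra $\sA_{1L}\subset\sA$ of $\bP^1$-linear cycles, whose coordinates are binomials $1-x_i/(ax_j)$ or monomials $x_i/(ax_j)$. Their main theorems concern the subalgebra $\sA_{1L}^\times$ with no monomial coordinates, over a number field. They give a graphical criterion for admissibility and a presentation of $\sA_{1L}^\times$ by graphs. They ask for an extension to $\sA_{1L}$, which contains the classical polylogarithm cycles \cite[\S6]{AP}. They also conjecture that $\sA_{1L}$ has enough cycles to define all mixed Tate motives \cite[\S2.2]{AP}. We take this to mean that $H^0(B(\sA_{1L}))\to\sH_T$ is surjective.

Recently Kupers, Rudenko and Sierra proved that the framed mixed Tate motives of a number field are spanned by motivic multiple polylogarithms \cite{KRS1,KRS2}. They also showed that, modulo products, correlators with distinct arguments suffice. Their method is the homology of general linear groups, and their generators come from motivic fundamental groups rather than from the cycle complex. Their results are the arithmetic input to this paper.

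In this paper we settle both questions of \cite{AP}. First, we extend the main theorems of \cite{AP} to all of $\sA_{1L}$, over any field. Theorem \ref{admissible} is the criterion for admissibility, and Theorem \ref{presentation} presents $\sA_{1L}$ as a DGA of graphs. Even for $\sA_{1L}^\times$, two families of relations must be added to those of \cite{AP}; see Remark \ref{correction}. Second, we determine the motives that these cycles define. For a number field, Theorem \ref{numberfield} states that
\[
\sH_\tree=\sH_T .
\]
This proves the conjecture of \cite{AP}, already for $\sA_{1L}^\times$, and the prediction of \cite{GGL}, already for generic multiple logarithms. For an algebraically closed field, Theorem \ref{radical} states that the image of $H^*(B(\sA_{1L}))$ in $H^*(B(\sA))$ is exactly $\sH_\tree$. No vanishing conjecture is assumed.

The paper is organized as follows. Section \ref{cycles} fixes notation for cycles and the bar construction. Section \ref{graphs} develops the algebra of graphs, and is independent of \cite{KRS1,KRS2}. In Section \ref{trees} we show that when a class varies over a punctured line, its values at two rational points differ by a tree class. Section \ref{motives} derives both theorems on motives from this fact.

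\section{Algebras of cycles}\label{cycles}

In this section we recall the facts about the bar construction that we need, and define the cycles to be studied. All coefficients are rational.

\subsection{A review of the bar construction}

Our DGAs are graded commutative, and carry a second grading by weight $n\geq0$, with weight zero part $\Q$. Write $QA$ for the complex of indecomposables of a DGA $A$. Call $A$ \emph{free} if it is free as a graded commutative algebra. The indecomposables of the Hopf algebra $H^*(B(A))$ form a Lie coalgebra $\sL^*(A)$, which is invariant under quasi-isomorphism. We use two standard facts; see \cite{Ha}, \cite[\S2]{BK} and \cite[Part IV]{KM}.
\begin{enumerate}
\item[(B1)] There is a natural isomorphism of algebras $H^*(B(A))\cong\Sym\sL^*(A)$, given by the first Eulerian idempotent.
\item[(B2)] If $A$ is free, then $\sL^j(A)\cong H^{j+1}(QA)$, naturally in $A$. If moreover the generators have degree one, then the cobracket, suitably normalized, is their differential.
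\end{enumerate}
By (B1), the image of a morphism of DGAs on $H^*(B(-))$ is determined by its image on $\sL^*$.

For a vector space $W$, let $\coLie(W)$ be the cofree Lie coalgebra on $W$. It is spanned by words modulo shuffles, and its cobracket is deconcatenation. This cobracket is injective in weights at least two. If $L$ is a Lie coalgebra graded by positive weights, a linear map from its weight one part to $W$ extends uniquely to a graded morphism $L\to\coLie(W)$. We call the extension a \emph{symbol}.

\subsection{$\bP^1$-linear cycles}

Let $\square=\bP^1\setminus\{1\}$. The faces of $\square^m$ are obtained by setting coordinates equal to $0$ or $\infty$. A subvariety is \emph{admissible} if it meets all faces properly. The group $\mathfrak B_m=(\Z/2)^m\rtimes\mathfrak S_m$ acts by inverting and permuting coordinates. Let $\sgn$ be its character which is $-1$ on each inversion and each transposition, and $\Alt$ the corresponding projector. The part of $\sA$ of weight $n$ and degree $2n-m$ is spanned by the $\Alt Z$, for admissible $Z\subset\square^m$ of codimension $n$. The product is the alternated external product, and $\D=\sum_j(-1)^{j-1}(\D_{j,0}-\D_{j,\infty})$. We abbreviate $\sL^*(\sA)$ to $\sL^*(k)$. Its weight one part is $k^\times\otimes\Q$, in degree zero.

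\begin{dfn}[{\cite[\S2.2]{AP}}]
A subvariety of $\square^m$ is \emph{$\bP^1$-linear} if it has a parametrization in which each coordinate is
\[
\Bigl(1-\frac{x_i}{ax_j}\Bigr)^{\pm1}\qquad\text{or}\qquad\Bigl(\frac{x_i}{ax_j}\Bigr)^{\pm1},\qquad a\in k^\times .
\]
Here $i=j$ is allowed. The alternations of the admissible $\bP^1$-linear subvarieties span $\sA_{1L}$. Those with coordinates of the first kind only span $\sA_{1L}^\times$.
\end{dfn}

\section{Two-colored motivic graphs}\label{graphs}

In this section $k$ is any field. We attach a cycle to each graph, decide when it is admissible, and find all relations among the admissible cycles.

\subsection{Graphs and their cycles}

\begin{dfn}
A \emph{graph} $G$ is a finite graph whose edges are ordered and oriented. Each edge $e$ has a label $a_e\in k^\times$ and one of two colors, \emph{binomial} or \emph{monomial}. Multiple edges and loops are allowed, and isolated vertices are ignored.
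\end{dfn}

Write $E$ for the set of edges, and $s(e)$, $t(e)$, $\omega(e)$ for the source, target and position of $e$. A \emph{circuit} is a simple closed path, which need not follow the orientations. A \emph{loop} is a circuit with one edge. If $G$ has no bridge, lying on a common circuit is an equivalence relation on $E$, whose classes are the \emph{blocks} of $G$.

The labels define a character $\chi_G(h)=\prod a_e^{h_e}$ of the lattice $H_1(G)\subset\Z^E$. Its values on circuits are the loop coefficients of \cite{AP}. As in \cite{Za}, a circuit is \emph{balanced} if this value is $1$.

\begin{dfn}
Attach a variable $x_v$ to each vertex, and put
\[
z_e=\frac{x_{s(e)}}{a_ex_{t(e)}},\qquad
y_e=\begin{cases}1-z_e&\text{if $e$ is binomial,}\\ z_e&\text{if $e$ is monomial.}\end{cases}
\]
The functions $z_e$ parametrize a coset of a subtorus,
\[
\bT_G=\Bigl\{z\in\Gm^E:\ \prod_e z_e^{h_e}=\chi_G(h)^{-1}\text{ for all }h\in H_1(G)\Bigr\}.
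\]
Let $Z(G)$ be the intersection of $\square^E$ with the closure of $y(\bT_G)$ in $(\bP^1)^E$.
\end{dfn}

The variety $Z(G)$ is empty exactly when $G$ has a monomial loop labeled $1$. We then call $G$ \emph{null}. Otherwise $Z(G)$ is irreducible, and its codimension is the first Betti number $h_1(G)$. Every $\bP^1$-linear subvariety is obtained from some $Z(G)$ by inverting coordinates. If $G$ has a bridge $e$, then $Z(G)=Z(G-e)\times\square$, and so $\Alt Z(G)=0$. It is therefore enough to consider graphs which are bridgeless and not null.

\subsection{A criterion for admissibility}

\begin{dfn}
A graph which is not null is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] In each connected component, every vertex can be reached from every other by a directed path of binomial edges.
\item[(A2)] For every balanced circuit $C$ of binomial edges, there is a monomial edge $f$ that lies on a balanced circuit contained in $C\cup\{f\}$.
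\end{enumerate}
\end{dfn}

Condition (A1) excludes bridges. When there are no monomial edges, this is the definition of \cite[\S3.4]{AP}.

\begin{eg}\label{polylog}
For $n\geq2$, the polylogarithm cycle of \cite{BK} is
\[
\Bigl(x_1,\dots,x_{n-1},\,1-x_1,\,1-\frac{x_2}{x_1},\dots,1-\frac a{x_{n-1}}\Bigr).
\]
Its graph is a directed binomial $n$-gon, together with monomial edges joining one vertex to all the others. At $a=1$ the polygon is balanced, and any of the monomial edges serves in (A2). So the graph is admissible for all $a\in k^\times$. If each monomial coordinate is multiplied by a constant other than $1$, it is no longer admissible at $a=1$.
\end{eg}

\begin{lem}\label{closed}
If $G$ satisfies \textup{(A1)}, then $y$ identifies $Z(G)$ with the open subset of $\bT_G$ where $z_f\neq1$ for all monomial edges $f$.
\end{lem}

\begin{proof}
It suffices to show that every $z_e$ is a unit on $Z(G)$. For a binomial edge, $1/z_e=1/(1-y_e)$ is regular on $\square^E$. By (A1), this edge lies on a directed binomial circuit $C$. The identity $\prod_{e\in C}1/z_e=\chi_G(C)$ persists on $Z(G)$, so each factor is a unit. The ends of a monomial edge $f$ are joined by a binomial path. Hence $z_f$ is a constant times a Laurent monomial in these units.
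\end{proof}

\begin{thm}\label{admissible}
Let $G$ be bridgeless and not null. Then $Z(G)$ is admissible if and only if $G$ is admissible.
\end{thm}

\begin{proof}
Suppose (A1) fails in some component. The vertices of this component can then be divided into nonempty sets $U$ and $U'$, with no binomial edge from $U$ to $U'$. We may assume that both sets span connected subgraphs. To arrange this, replace $U$ by one of its connected components, and then replace the complement by one of its connected components.

Let $D$ be the set of edges between $U$ and $U'$. There are no bridges, so $|D|\geq2$. Multiply the variables of $U$ by a parameter tending to $0$. For binomial $e\in D$, the coordinate $y_e$ tends to $\infty$. For monomial $e\in D$, it tends to $0$ or $\infty$. The other coordinates do not move. Hence the intersection of $Z(G)$ with a face $\square^{E\setminus D}$ contains the nonempty variety $Z(G-D)$. This has codimension $h_1(G)-|D|+1<h_1(G)$ in the face, so $Z(G)$ is not admissible.

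Now suppose (A1) holds. By Lemma \ref{closed}, $Z(G)$ can only meet the faces $\{y_e=0:e\in I\}$, where $I$ is a set of binomial edges. Consider
\[
\bT_I=\bT_G\cap\{z_e=1:e\in I\}.
\]
This is empty unless all circuits in $I$ are balanced. In that case it is irreducible, and its codimension in $\bT_G$ is the size of a spanning forest of $I$. It then meets $Z(G)$ unless $z_f=1$ identically on $\bT_I$ for some monomial edge $f$. This happens exactly when $f$ lies on a balanced circuit in $I\cup\{f\}$.

The intersection is therefore improper exactly when $I$ contains a circuit, all its circuits are balanced, and no such $f$ exists. Condition (A2) rules this out. If (A2) fails for $C$, it occurs for $I=C$.
\end{proof}

\subsection{The DGA of admissible graphs}

\begin{dfn}
Let $\sG$ be the vector space spanned by isomorphism classes of admissible graphs, subject to the following relations. Null graphs are read as $0$.
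\begin{enumerate}
\item[(R1)] Reordering the edges multiplies a graph by the sign of the permutation. Reversing a monomial edge and inverting its label multiplies it by $-1$.
\item[(R2)] A graph is unchanged by rescaling its labels, $a_e\mapsto a_e\lambda_{t(e)}/\lambda_{s(e)}$ with $\lambda_v\in k^\times$. It is also unchanged by reversing all edges of a component, and by replacing a one-point union with a disjoint union.
\item[(R3)] Suppose $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$ with exactly two common vertices. Then $G$ equals its \emph{twist}, obtained by reattaching $G_1$ with these two vertices interchanged and reversing all edges of $G_1$. The labels are kept.
\end{enumerate}
Let $\sG^\times\subset\sG$ be the span of the graphs with no monomial edges.
\end{dfn}

The moves in (R1) change $Z(G)$ by an element of $\mathfrak B_m$ of the stated sign. The other moves have the following meaning.

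\begin{lem}\label{whitney}
Two bridgeless graphs on the same colored, ordered set of edges are related by the moves \textup{(R2)} and \textup{(R3)} if and only if $\bT_G=\bT_{G'}$.
\end{lem}

\begin{proof}
The coset $\bT_G$ determines, and is determined by, the sublattice $H_1(G)\subset\Z^E$ and the character $\chi_G$. The moves in (R2) preserve both. So does a twist, because interchanging the two vertices and reversing the edges each negate the boundary of a flow through $G_1$.

Conversely, suppose $\bT_G=\bT_{G'}$. The graphs have the same circuits, as these are the minimal supports of nonzero vectors of $H_1$. Whitney's theorem \cite{Wh} says that two graphs with the same circuits are related by twists and by forming or splitting one-point unions. So we may assume that the underlying graphs are equal, and that their components are blocks.

Let $F$ be the set of edges on which the orientations differ. A circuit supports only one primitive vector of $H_1$, up to sign. Hence every circuit is contained in $F$ or disjoint from it, and $F$ is a union of blocks. Reverse these. The two labelings now have the same class in $H^1(G,k^\times)$, so they differ by a rescaling.
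\end{proof}

Give $G$ weight $h_1(G)$ and degree $2h_1(G)-|E|$. Disjoint union makes $\sG$ a graded commutative algebra. By Lemma \ref{whitney}, two graphs are related exactly when their blocks are. So $\sG$ is free on the span of the admissible blocks.

For a binomial edge $e$ which is not a loop, form $G/e$ by rescaling so that $a_e=1$ and then contracting $e$. Summing over all such edges, put
\[
\D G=\sum_e(-1)^{\omega(e)-1}\,G/e .
\]

\begin{lem}\label{dga}
This makes $\sG$ a DGA, and $\Alt Z:\sG\to\sA_{1L}$ is a surjection of DGAs.
\end{lem}

\begin{proof}
We have $\bT_{G/e}=\bT_G\cap\{z_e=1\}$, and this intersection is transverse. The graph $G/e$ inherits (A1). So Lemma \ref{closed} gives $Z(G)\cap\{y_e=0\}=Z(G/e)$ with multiplicity one, and shows that $Z(G)$ misses all other faces of codimension one. A face of an admissible cycle is admissible, so $G/e$ is null or admissible by Theorem \ref{admissible}. By Lemma \ref{whitney}, $\D$ respects the relations. Contractions commute and preserve nullity, so $\D^2=0$. The Leibniz rule and the multiplicativity of $\Alt Z$ are clear. Surjectivity follows from Theorem \ref{admissible}.
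\end{proof}

In \cite[\S4.1]{AP}, suitable sums of graphs with two-valent vertices are shown to be coboundaries. In fact each such graph vanishes.

\begin{cor}\label{twocut}
An admissible graph with a cut of two edges, for example one with a two-valent vertex not on a loop, is zero in $\sG$.
\end{cor}

\begin{proof}
By (A1), the two edges $e$ and $f$ are binomial, and cross the cut in opposite directions. Hence $h_e=h_f$ for all $h\in H_1(G)$, and transposing them preserves $\bT_G$. By Lemma \ref{whitney} and (R1), $G=-G$.
\end{proof}

\subsection{From cycles back to graphs}

To find the kernel of $\Alt Z$, we must recover a graph from its cycle when the colors are forgotten and some coordinates have been inverted.

\begin{prop}\label{rigid}
Let $G$ and $G'$ be admissible graphs with no binomial loops. If $Z(G')=gZ(G)$ for some $g\in\mathfrak B_m$, then $G'=\sgn(g)G$ in $\sG$.
\end{prop}

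\begin{proof}
After reordering, we may identify the edge sets and the function fields so that $y'_e=y_e^{\pm1}$. The circuits of $G$ are the minimal sets of coordinates that are algebraically dependent over $k$. So $G$ and $G'$ have the same circuits and the same blocks. Since $Z(G)$ is the product of the cycles of its blocks, we may assume that there is only one block. For a monomial loop, the claim is (R1).

Otherwise each $z_e$ is nonconstant, and $z'_e$ is obtained from it by a M\"obius transformation permuting $0,1,\infty$. It is enough to show that
\begin{equation}\label{goal}
z'_e=z_e^{\pm1}\qquad\text{for all }e .
\end{equation}
Indeed, at $z_e=1$ the function $y_e$ is $0$ for a binomial edge and $1$ for a monomial edge. Given \eqref{goal}, the same holds for $y'_e$. So the colors agree, and only monomial coordinates are inverted. Undoing these inversions by (R1) gives $\bT_G=\bT_{G'}$, and Lemma \ref{whitney} applies.

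Suppose there are at least three vertices. Then each edge $e$ lies on a circuit $C$ of length at least three. For $f\in C\setminus\{e\}$, the function $z_f$ is nonconstant on the prime divisor $\{z_e=1\}$ of $\bT_G$. So $z'_f$ is a unit at the generic point of this divisor. As $C$ is also a circuit of $G'$, the function $z'_e$ is a constant times a Laurent monomial in these $z'_f$, and is a unit there too. Thus the M\"obius transformation fixes $1$, which is \eqref{goal}.

Suppose there are two vertices. Then the function field is $k(t)$, with $t$ the ratio of the two variables. Let $p_e\in k^\times$ be the point where $z_e=1$. The set
\[
y_e^{-1}\{0,1,\infty\}=\{0,\infty,p_e\}
\]
is the same for $y'_e$. If the $p_e$ are not all equal, the intersection of these sets is $\{0,\infty\}$. It is also the set of zeros and poles of each $z'_e$, and \eqref{goal} follows.

In the remaining case \eqref{goal} can fail, and we argue directly. All the $p_e$ are equal, and the same is true for $G'$. Rescale all labels to $1$. By (R1), we may assume that each coordinate of $Z(G)$ is $t$, $1-t$ or $1-1/t$. The last two occur by (A1), and the first then occurs by (A2). The same description applies to $G'$. If there are more than three edges, each graph has two identical edges, and both graphs vanish.

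If there are three edges, both graphs reduce to that of $Z_0=(t,1-t,1-1/t)$. It remains to see that $\sgn$ is trivial on the stabilizer of $Z_0$ in $\mathfrak B_3$. This stabilizer acts faithfully on the $t$-line and permutes $0,1,\infty$. It is therefore generated by $t\mapsto1/t$ and $t\mapsto1-t$. These send $(y_1,y_2,y_3)$ to $(y_1^{-1},y_3,y_2)$ and $(y_2,y_1,y_3^{-1})$, and both have sign $+1$.
\end{proof}

Write $L(a)$ and $M(a)$ for the binomial and the monomial loop labeled $a\neq0,1$. Their cycles are the points $1-1/a$ and $1/a$ of $\square$.

\begin{thm}\label{presentation}
Over any field, $\Alt Z$ induces isomorphisms of DGAs
\[
\sG\big/\bigl(L(a)-M(\tfrac a{a-1})\bigr)\cong\sA_{1L},\qquad
\sG^\times\big/\bigl(L(a)+L(1-a)\bigr)\cong\sA_{1L}^\times ,
\]
where $a$ runs through $k\setminus\{0,1\}$. Both DGAs are free, and $Q\sG\to Q\sA_{1L}$ is an isomorphism in weights at least two.
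\end{thm}

\begin{proof}
The first ideal lies in the kernel. Modulo this ideal, $\sG$ is spanned by the graphs with no binomial loops. We claim that $\Alt Z$ is injective on their span. Group these graphs by the $\mathfrak B_m$-orbit of $Z(G)$. Alternations coming from different orbits have no common component. By Proposition \ref{rigid}, the graphs of one orbit span at most a line in $\sG$, and they vanish if $Z(G)$ is fixed by an element of sign $-1$. If there is no such element, then $\Alt Z(G)\neq0$. This proves the claim, and the first isomorphism follows from Lemma \ref{dga}.

Thus $\sA_{1L}$ is free on the span of the monomial loops and of the blocks with at least two vertices. The only relations among monomial loops are $M(b)=-M(1/b)$. Under $L(a)\mapsto M(a/(a-1))$ these correspond to $L(a)=-L(1-a)$. The remaining assertions follow.
\end{proof}

\begin{rem}\label{correction}
The isomorphism with $\sA_{1L}^\times$ is stated in \cite[\S3.5]{AP} using only relations of types (R1) and (R2). Both additions are needed. For instance, $L(1/2)$ maps to $\Alt(-1)=0$. Also, interchanging two adjacent beads of a necklace graph of \cite[\S4.2]{AP} is a twist, and so does not change its class in $\sA$.
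\end{rem}

\section{Tree classes in $H^0(B(\sA))$}\label{trees}

In this section $k$ is infinite and perfect. A \emph{split line} is the complement of finitely many $k$-rational points in $\bA^1=\Spec k[s]$. Our goal is Theorem \ref{variation}, which controls how a class can vary along a split line.

\subsection{Sums of trees}

Let $a_1,\dots,a_n,b$ be distinct elements of $k^\times$, and let $w=a_1\cdots a_n$. Take a planar binary tree with a root edge and $n$ leaves. Color its edges binomial and direct them away from the root. Order them recursively: first the root edge, then the left subtree, then the right subtree. Label the root edge $1/b$, the $i$-th leaf edge $a_i$, and all other edges $1$. Finally, identify the root and all the leaves to one vertex. For $n=1$, the graph is $L(a_1/b)$.

These graphs satisfy (A1) and have no balanced circuit. Let $\tau(w;b)\in\sG^\times$ be their sum. It has weight $n$ and degree one, and
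\begin{equation}\label{treediff}
\D\tau(w;b)=\sum_{w=uv}\tau(u;b)\tau(v;b)
+\Bigl(\sum_{w=uvau'}-\sum_{w=uavu'}\Bigr)\tau(uau';b)\,\tau(v;a).
\end{equation}
Here $a$ is a letter, $v$ is a nonempty word, and $u$ is nonempty in the first sum. The first sum comes from contracting the root edge, and the other two from contracting right and left leaves. The contractions of inner edges cancel in pairs. This construction and formula are those of \cite{GGL}.

\begin{dfn}
For a smooth connected $k$-variety $X$, let $\sP(X)$ be the free DGA on degree one generators $\tau(w;b)$, with differential \eqref{treediff}. The letters $a_1,\dots,a_n,b$ are now units on $X$ whose pairwise differences are units. Let $\sH_\tree\subset\sH_T$ and $\sL_\tree\subset\sL^0(k)$ be the images of $H^0(B(-))$ and $\sL^0$ under
\[
\sP(\Spec k)\to\sG^\times\to\sA_{1L}^\times\subset\sA .
\]
\end{dfn}

The DGA $\sP(\Spec k)$ is the generic polygon algebra of \cite{GGL}. By (B2), $\sL^*(\sP(X))$ is the span of the generators, in degree zero.

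\subsection{An interlude on correlators}

We use the following results of Kupers, Rudenko and Sierra. The first three items and the spanning statement are \cite[Theorem C]{KRS1} and the discussion there. The last item is \cite[Theorem A]{KRS2}, together with the standard expression of iterated integrals by correlators, recalled in \cite[\S1.2]{CMRR}.

\begin{thm}[Kupers--Rudenko--Sierra]\label{KRS}
For each infinite field $F$ there is a graded Lie coalgebra $\sC(F)$. Its weight $n$ part is spanned by elements $\Cor(\alpha_0,\dots,\alpha_n)$ with distinct $\alpha_i\in F$, and the following hold.
\begin{enumerate}
\item Correlators are invariant under translation and cyclic permutation, and satisfy the shuffle relations in $\alpha_1,\dots,\alpha_n$. The weight one part is $F^\times\otimes\Q$, with $\Cor(\alpha_0,\alpha_1)=\alpha_1-\alpha_0$.
\item With indices modulo $n+1$, the cobracket is
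\[
\delta\Cor(\alpha_0,\dots,\alpha_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}
\Cor(\alpha_j,\dots,\alpha_{j+i})\wedge\Cor(\alpha_j,\alpha_{j+i+1},\dots,\alpha_{j+n}).
\]
\item Put $r_{\{i,j\}}=(\beta_i-\beta_j)/(\alpha_i-\alpha_j)$, and suppose these ratios are distinct and nonzero. Then $\Cor(\beta_0,\dots,\beta_n)-\Cor(\alpha_0,\dots,\alpha_n)$ is a signed sum of terms $\Cor(0,r_{e_1},\dots,r_{e_n})$, where $e_1,\dots,e_n$ are distinct pairs of indices.
\item If $F$ is a number field, $\sC(F)$ is isomorphic to the Lie coalgebra of the Tannakian category $\MT(F)$ of mixed Tate motives. The difference
\[
\Cor(\alpha_1,\dots,\alpha_{n+1})-\Cor(\alpha_0,\dots,\alpha_n)
\]
corresponds to the motivic iterated integral $I(\alpha_0;\alpha_1,\dots,\alpha_n;\alpha_{n+1})$ modulo products.
\end{enumerate}
\end{thm}

\begin{lem}\label{treecor}
The assignment $\tau(w;b)\mapsto J(w;b)=\Cor(b,w)-\Cor(0,w)$ is a morphism of Lie coalgebras $\sL^0(\sP(X))\to\sC(k(X))$.
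\end{lem}

\begin{proof}
Sort the terms of $\delta\Cor(b,w)$ by the letter common to both factors. The result is \eqref{treediff}, with $\Cor(b,w)$ in place of $\tau(w;b)$. Write $C_0(w)=\Cor(0,w)$ and $J(w)=J(w;b)$. Then $\delta J(w)$ exceeds the expression required by \eqref{treediff} by
\[
\sum_{w=uv}\bigl(C_0(u)\wedge J(v)+J(u)\wedge C_0(v)\bigr)
+\Bigl(\sum_{w=uvau'}-\sum_{w=uavu'}\Bigr)J(uau')\wedge C_0(v).
\]
In the last two sums, a subword $v$ cancels unless it is initial or final in $w$. The terms that remain cancel the first sum.
\end{proof}

Let $W=(k(s)^\times/k^\times)\otimes\Q$. For a split line $X$, we write $\sigma$ for the symbols with values in $\coLie(W)$ of both $\sC(k(s))$ and $\sL^0(\sP(X))$. The latter sends $\tau(a;b)$ to $1-b/a$. By Lemma \ref{treecor} and the uniqueness of symbols, $\sigma\tau(w;b)=\sigma J(w;b)$.

The next lemma says that generic trees produce every word, including those with repeated letters. Removing coincidences by means of Theorem \ref{KRS}(3) is an idea from \cite{KRS1}. We must also keep all singularities rational and away from two given points.

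\begin{lem}\label{words}
Let $p,q\in k$, and let $c_1,\dots,c_n\in k\setminus\{p,q\}$, not necessarily distinct. There are a split line $X$ containing $p$ and $q$, and an element of $\sL^0(\sP(X))$, whose symbol is $[s-c_1|\cdots|s-c_n]$.
\end{lem}

\begin{proof}
Let $\ell:k(s,\epsilon)^\times\to W$ take the leading coefficient of the Laurent expansion in $\epsilon$. Let $\sigma_\ell$ be the corresponding symbol on $\sC(k(s,\epsilon))$. Induction on $n$, using Theorem \ref{KRS}(2), gives three facts about $\sigma_\ell\Cor(\alpha_0,\dots,\alpha_n)$.
\begin{enumerate}
\item[(a)] It depends only on the elements $\ell(\alpha_i-\alpha_j)$.
\item[(b)] It vanishes if, for some $i$, we have $\ell(\alpha_i-\alpha_j)=0$ for all $j\neq i$. Indeed, every term of the cobracket has a factor containing $\alpha_i$.
\item[(c)] It equals $[\ell(\alpha_0-\alpha_1)|\cdots|\ell(\alpha_0-\alpha_n)]$ if $\ell(\alpha_i-\alpha_j)=0$ for all distinct $i,j\geq1$. Indeed, by (b) only the terms of the cobracket with $\alpha_0$ in both factors survive.
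\end{enumerate}

Take $\alpha_0=s$ and $\alpha_i=c_i+\epsilon d_i$, with distinct $d_i\in k$. Take $\beta_0,\dots,\beta_n\in k$, and form the ratios $r_e$ of Theorem \ref{KRS}(3). Call $e=\{i,j\}$ \emph{singular} if $i,j\geq1$ and $c_i=c_j$. For such a pair, $r_e=\rho_e/\epsilon$ with $\rho_e\in k$. For any other pair, $r_e$ is regular at $\epsilon=0$, and its value there is
\[
f_e=\frac{\beta_i-\beta_j}{c_i-c_j}\qquad\text{or}\qquad f_e=\frac{\beta_0-\beta_i}{s-c_i}.
\]
The linear forms $\beta_i-\beta_j$ of different pairs are not proportional. So we can choose the $\beta_i$ such that each of the families $(\rho_e)$, $(f_e(p))$ and $(f_e(q))$ consists of distinct nonzero elements.

Apply $\sigma_\ell$ to Theorem \ref{KRS}(3). By (b) and (c), the left side becomes $-[s-c_1|\cdots|s-c_n]$. A term containing a singular pair vanishes by (b), since the differences involving $\rho_e/\epsilon$ have constant leading coefficients. By (a), each other term becomes $\sigma\Cor(g_0,\dots,g_n)$, where $g_0=0$ and $g_i=f_{e_i}$.

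For such a term, choose distinct constants $g_{n+1},\dots,g_{2n+1}$, different from the values of $g_0,\dots,g_n$ at $p$ and $q$. Each difference $g_i-g_j$ is a polynomial of degree at most one divided by a product of factors $s-c_l$, and is nonzero at $p$ and $q$. So all these differences, for all terms, are units on one split line $X$ containing $p$ and $q$. By Theorem \ref{KRS}(1),
\begin{multline*}
\Cor(g_{n+1},\dots,g_{2n+1})-\Cor(g_0,\dots,g_n)\\
=\sum_{i=0}^nJ(g_{i+1}-g_i,\dots,g_{i+n}-g_i;\,g_{i+n+1}-g_i).
\end{multline*}
The first correlator has constant arguments, so its symbol vanishes. The right side comes from $\sL^0(\sP(X))$.
\end{proof}

\subsection{Cycles in families}

For a smooth connected $k$-variety $X$, define $\sA(X)$ like $\sA$, using those subvarieties of $X\times\square^m$ that meet $\{x\}\times\Phi$ properly for every point $x\in X$ and every face $\Phi$. Products and pullbacks of such cycles are defined, so this is a presheaf of DGAs.

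\begin{rem}\label{family}
Let $G$ be labeled by units on $X$ and be admissible over $k(X)$. Suppose that $\chi_G(C)-1$ is a unit for every unbalanced circuit $C$. Then every specialization of $G$ has the same balanced circuits, and is admissible. The proofs of Lemmas \ref{closed} and \ref{dga} apply unchanged over $X$. They give a closed subvariety $Z(G)\subset X\times\square^E$, smooth over $X$, whose fibers are the cycles of the specializations and whose boundary is $Z(\D G)$. In particular, we obtain a morphism $\sP(X)\to\sA(X)$ compatible with pullback.
\end{rem}

We need to map $\sA(X)$ to a DGA whose cohomology is known.

\begin{prop}\label{model}
There is a morphism of presheaves of DGAs $\sA(X)\to\sN(X)$ with the following properties.
\begin{enumerate}
\item The cohomology ring of $\sN(X)$ is the motivic cohomology $H^*(X,\Q(*))$, and $\sA\to\sN(\Spec k)$ is a quasi-isomorphism.
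\item Let $k$ be a number field, and let $X$ be a split line or $\Spec k$. Then $H^0(B(\sN(X)))$ is the graded Hopf algebra of the category $\MT(X)$, compatibly with restriction to rational points.
\end{enumerate}
\end{prop}

\begin{proof}
In weight $n$, let $\sB(X)$ consist of the codimension $n$ cycles on $X\times\bA^n\times\square^m$ that meet every $\{x\}\times\bA^n\times\Phi$ properly, are alternating in $\square^m$, and are symmetric in $\bA^n$. This is a presheaf of DGAs, and $Z\mapsto Z\times\bA^n$ maps $\sA(X)$ to it. It contains the DGA $\sN^{\mathrm{qf}}(X)$ of cycles that are quasi-finite over $X\times\square^m$. Assertion (2) for $\sN^{\mathrm{qf}}$ is Levine's extension of Spitzweck's theorem; see \cite[\S\S4--5]{Le} and the introduction of \cite{EL}.

Both $\sN^{\mathrm{qf}}$ and $\sB$ are complexes of presheaves with transfers, the transfers being those of equidimensional cycles. Their cohomology presheaves are homotopy invariant, because a cycle over $X\times\square$ is also a cycle over $X$ with one more cubical coordinate. At a function field $K$, the complex $\sB$ is the symmetric part of Bloch's complex of $\bA^n_K$. There the inclusion of $\sN^{\mathrm{qf}}$ is a quasi-isomorphism by Suslin's theorem; see \cite[Theorem 18.3]{MVW} and \cite[\S5]{LeH}. A homotopy invariant presheaf with transfers that vanishes on fields has zero Zariski sheafification \cite[Corollary 11.2]{MVW}. Hence $\sN^{\mathrm{qf}}\to\sB$ is a Zariski local quasi-isomorphism.

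Let $\sN(X)$ be the Thom--Whitney totalization \cite{NA} of the Zariski Godement resolution of $\sB$, with weight zero part replaced by $\Q$. This is a presheaf of DGAs which receives $\sB$ and computes its hypercohomology. By the previous paragraph, this is motivic cohomology. Over $\Spec k$, the map $\sA\to\sB$ is a quasi-isomorphism by homotopy invariance of higher Chow groups. This proves (1). In the situation of (2), $\sN^{\mathrm{qf}}(X)$ already computes motivic cohomology \cite[\S4]{Le}, so $\sN^{\mathrm{qf}}(X)\to\sN(X)$ is a quasi-isomorphism.
\end{proof}

Put $\sL^*(X)=\sL^*(\sN(X))$. A class $\xi\in\sL^*(X)$ has a value $\xi(p)\in\sL^*(k)$ at each $p\in X(k)$. If $X$ is a split line, the weight one part of $\sL^*(X)$ is $\sO(X)^\times\otimes\Q$. So there is a symbol $\sigma:\sL^*(X)\to\coLie(W)$, which vanishes in nonzero degrees. By uniqueness, it is compatible with shrinking $X$ and with the symbol on $\sL^0(\sP(X))$.

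The following is a form of the exact sequence of fundamental groups in \cite{EL}. We include a proof, since we do not assume the Beilinson--Soul\'e vanishing conjecture.

\begin{lem}\label{constant}
If $X$ is a split line, every class in $\sL^*(X)$ with zero symbol is pulled back from $\sL^*(k)$.
\end{lem}

\begin{proof}
Let $V=(\sO(X)^\times/k^\times)\otimes\Q\subset W$. By localization and homotopy invariance, the motivic cohomology of $X$ is free over that of $k$, on $1$ and a basis of $V$.

By induction on the weight, choose a quasi-isomorphism $A\to\sN(\Spec k)$ with $A$ free. Extend it to a quasi-isomorphism $A'\to\sN(X)$, where $A'$ is obtained from $A$ by freely adjoining generators. Put $A''=A'\otimes_A\Q$. The cell $A$-module $A'$ is quasi-isomorphic to $A\otimes(\Q\oplus V[-1])$, so $H^*(A'')=\Q\oplus V[-1]$. Thus $A''$ is quasi-isomorphic to its quotient by the weights at least two. All products of elements of positive weight vanish in this quotient. Hence $\sL^*(A'')=\coLie(V)$, in degree zero.

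The sequence $0\to QA\to QA'\to QA''\to0$ is exact. By (B2), so is
\[
\sL^*(k)\to\sL^*(X)\to\coLie(V).
\]
The second map is a morphism of Lie coalgebras, and is the projection in weight one. It is therefore the symbol.
\end{proof}

\begin{thm}\label{variation}
Let $X$ be a split line, $p,q\in X(k)$ and $\xi\in\sL^*(X)$. Then $\xi(q)-\xi(p)\in\sL_\tree$.
\end{thm}

\begin{proof}
The symbol of $\xi$ is a combination of words $[s-c_1|\cdots|s-c_n]$, with the $c_i$ outside $X$. By Lemma \ref{words}, after shrinking $X$ around $p$ and $q$, there is a class $\eta$ coming from $\sP(X)$ with $\sigma(\eta)=\sigma(\xi)$. By Lemma \ref{constant}, $\xi-\eta$ takes the same value at $p$ and $q$. Hence $\xi(q)-\xi(p)=\eta(q)-\eta(p)$, which lies in $\sL_\tree$.
\end{proof}

\section{The motives defined by graphs}\label{motives}

In this section we apply Theorem \ref{variation} twice: first by moving the end point of a path, and then by moving the labels of a graph.

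\subsection{Number fields}

\begin{thm}\label{numberfield}
Let $k$ be an algebraic extension of $\Q$. Then $\sL^*(k)=\sL_\tree$ and $\sH_T=\sH_\tree$. In particular, the maps
\[
H^0(B(\sA_{1L}^\times))\to\sH_T\qquad\text{and}\qquad H^0(B(\sA_{1L}))\to\sH_T
\]
are surjective.
\end{thm}

\begin{proof}
All the constructions commute with filtered unions of fields, so we may assume that $k$ is a number field. By Borel's theorem \cite{Bo}, the cohomology of $\sA$ in positive weight lies in degree one. Hence $\sL^j(k)=0$ for $j\neq0$. By (B1), it remains to show that $\sL^0(k)=\sL_\tree$. In weight one this holds because $\tau(a;b)$ has class $1-b/a$.

Let $n\geq2$. By Proposition \ref{model}(2) and Theorem \ref{KRS}(4), we may identify $\sL^0(k)$ with $\sC(k)$. Let $D$ be the span of the elements $I(p;c_1,\dots,c_n;q)$ with $p,c_1,\dots,c_n,q$ distinct. Modulo $D$, we may drop the first argument of a correlator and append a new one. Passing through a tuple disjoint from two given tuples, we see that all correlators with distinct arguments are congruent modulo $D$. The shuffle relation of type $(1,n-1)$ says that a sum of $n$ of them is zero. So they all lie in $D$, and $D$ is the whole weight $n$ part.

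Now fix $p,c_1,\dots,c_n,q$, and let $X=\bA^1\setminus\{c_1,\dots,c_n\}$. The motivic torsor of paths from $p$ to $q$ is constructed in \cite[\S3]{DG} from a cosimplicial scheme $X^\bullet$. Letting the end point vary gives a cosimplicial smooth $X$-scheme $X\times X^\bullet$, whose terms have Tate motives. It defines an ind-object $\Pi$ of $\MT(X)$, whose restriction to a rational point $x$ is the affine ring of the torsor of paths from $p$ to $x$.

By definition \cite{Go}, $I(p;c_1,\dots,c_n;q)$ is a matrix coefficient of $q^*\Pi$ between its graded pieces of weights $0$ and $2n$. Restriction to a point commutes with taking weight-graded pieces. So this matrix coefficient is the restriction of one of $\Pi$, whose class we call $\xi\in\sL^0(X)$. The constant path splits off the weight zero part of $p^*\Pi$, so $\xi(p)=0$. Therefore
\[
I(p;c_1,\dots,c_n;q)=\xi(q)-\xi(p),
\]
which lies in $\sL_\tree$ by Theorem \ref{variation}.
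\end{proof}

A surjection of commutative Hopf algebras is a closed immersion of group schemes. Tannaka duality therefore gives the following.

\begin{cor}
Every mixed Tate motive over a number field is a subquotient of the motive of a graded comodule over $H^0(B(\sA_{1L}^\times))$.
\end{cor}

\begin{rem}
The surjections in Theorem \ref{numberfield} are not isomorphisms. By Corollary \ref{twocut}, the weight one part of $\sA_{1L}$ is spanned by points. So $\Alt(4)-2\Alt(2)$ is a nonzero element of both kernels.
\end{rem}

\subsection{Fields closed under radicals}

For a field such as $\mathbb C$, it is not known whether multiple polylogarithms span $\sH_T$. We can still say exactly which classes come from graphs.

\begin{thm}\label{radical}
Suppose that every polynomial $s^m-a$ with $a\in k$ splits over $k$, as is the case when $k$ is algebraically closed. Then the image of
\[
H^*(B(\sA_{1L}))\to H^*(B(\sA))
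\]
is $\sH_\tree$. In particular, this map vanishes in nonzero degrees. The same holds for $\sA_{1L}^\times$.
\end{thm}

\begin{proof}
The field $k$ is perfect. Let $k_0\subset k$ be the subfield of elements algebraic over the prime field. It contains all roots of unity, so it is infinite. The image of $\sL^*(k_0)$ in $\sL^*(k)$ lies in $\sL_\tree$. In characteristic zero this follows from Theorem \ref{numberfield}. In positive characteristic $\sL^*(k_0)=0$, since the higher $K$-groups of finite fields are finite \cite{Qu}.

By (B1), it suffices to show that $\sL^*(\sA_{1L})$ maps into $\sL_\tree$. This is clear in weight one. By Theorem \ref{presentation} and (B2), a class of higher weight is represented by a finite combination $\gamma$ of blocks which is a cocycle in $Q\sG$. Let $\sG'\subset\sG$ be generated by these blocks and the blocks of all their non-null iterated contractions. It is a free sub-DGA, and $\gamma$ defines a class in $\sL^*(\sG')$.

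The labels of these finitely many blocks generate a subgroup
\[
\Gamma=\mu\times b_1^\Z\times\dots\times b_r^\Z\subset k^\times,
\]
with $\mu$ finite and the $b_i$ multiplicatively independent. Relabel by the homomorphism that fixes $\mu$ and sends $b_i$ to the $i$-th coordinate function of $\Gm^r$. Let $Y\subset\Gm^r$ be the open set where no unbalanced circuit of these blocks becomes balanced. It contains $(b_1,\dots,b_r)$.

Relabeling commutes with contraction. It also respects the relations among blocks, since by Lemma \ref{whitney} these depend only on the colors, on $H_1(G)$ and on $\chi_G$. So Remark \ref{family} gives a morphism of DGAs $\sG'\to\sA(Y)$. Let $\xi\in\sL^*(Y)$ be the image of $\gamma$. We must show that $\xi(b_1,\dots,b_r)\in\sL_\tree$.

Choose $t_1,\dots,t_r\in k_0^\times$ such that all the points
\[
P_i=(t_1,\dots,t_i,b_{i+1},\dots,b_r),\qquad 0\leq i\leq r,
\]
lie in $Y$. This is possible because the condition is Zariski open, it holds for $t=b$, and $k_0$ is infinite. The coordinate line through $P_{i-1}$ and $P_i$ meets $Y$ in the complement of $0$ and of the roots of finitely many polynomials $s^m-a$. By hypothesis, this is a split line. So Theorem \ref{variation} gives $\xi(P_{i-1})-\xi(P_i)\in\sL_\tree$. At $P_r$ all labels lie in $k_0$, so $\xi(P_r)$ comes from $\sL^*(k_0)$. Adding these up gives $\xi(P_0)\in\sL_\tree$.
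\end{proof}

Thus over $\mathbb C$ the conjecture of \cite{AP} is equivalent to the equality $\sH_\tree=\sH_T$. Although many graphs are not trees, no sum of them defines a motivic class beyond the generic multiple logarithms.

\section{Outlook}

We close with two questions that remain open.

\begin{enumerate}
\item Over an arbitrary field, Theorem \ref{radical} shows only that a graph class becomes a tree class after adjoining radicals. The radicals are needed to split the lines in the last step of the proof. We do not know whether they can be avoided for every infinite field.
\item Theorems \ref{numberfield} and \ref{radical} show that a graph class can be written in terms of trees, but they give no formula. A combinatorial rule for this rewriting would reduce the Hodge realization of every graph class to the computations for trees in \cite{FJ,GGL}.
\end{enumerate}

\end{document}
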